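\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cube}{cube}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SDP}{SDP}

\title{Optimal Hardness of the Matrix Cube Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given Hermitian matrices $B_0\succ 0$ and $B_1,\dots,B_m$, the matrix cube problem asks for the largest $r$ such that $B_0+\sum_i t_iB_i\succeq 0$ whenever all $|t_i|\le r$.
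\begin{enumerate}
\item When $B_1,\dots,B_m$ have rank at most $d$, a semidefinite program of Ben-Tal and Nemirovski approximates $r$ within a factor $\vartheta(d)=\Theta(\sqrt d)$. We prove that for every $d\ge2$ and $\eps>0$ the factor $\vartheta(d)-\eps$ is NP-hard. This determines the approximability of the problem at every fixed rank, over both $\R$ and $\C$.
\item With no bound on the rank, every constant factor is NP-hard. The same reduction shows that it is NP-hard to tell whether two quantum measurements, used without an ancilla, are almost perfectly distinguishable or almost indistinguishable.
\end{enumerate}
The proofs extend the method that Ebrahimnejad, Nagda and Oveis Gharan used for permanents of PSD matrices to test functions of exactly quadratic growth.
\end{abstract}

\section{Introduction}

Let $\F\in\{\R,\C\}$. For a tuple $B=(B_0;B_1,\dots,B_m)$ of Hermitian matrices in $\F^{n\times n}$ with $B_0\succ0$, define
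\[
\cube(B):=\max_{x\in\F^n\setminus\{0\}}\frac{\sum_{i=1}^m|x^*B_ix|}{x^*B_0x}.
\]
The matrix $B_0+\sum_it_iB_i$ is positive semidefinite for all $t\in[-r,r]^m$ exactly when $r\cdot\cube(B)\le1$. Computing $\cube(B)$ is therefore the \emph{matrix cube problem}: how much interval uncertainty can a linear matrix inequality tolerate? It is the basic feasibility question of robust semidefinite programming \cite{BN02}. It also arises in robust control \cite{BNR03}, dilation theory \cite{HKMS19} and quantum steering \cite{BlN22}.

The problem is NP-hard \cite{Nem93,BN02}. The matrix cube theorem of Ben-Tal and Nemirovski \cite{BN02} says that if $B_1,\dots,B_m$ have rank at most $d$, then a semidefinite program approximates $\cube(B)$ within a factor $\vartheta_\F(d)$, whatever the values of $n$ and $m$. Here
\begin{equation}\label{eq:theta}
\frac1{\vartheta_\F(d)}:=\min_{\alpha\in\R^d,\ \|\alpha\|_1=1}\ \E\Big|\sum_{j=1}^d\alpha_j|g_j|^2\Big|,
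\end{equation}
and the $g_j$ are independent standard Gaussians over $\F$. The complex case goes back to \cite{BNR03}. Helton, Klep, McCullough and Schweighofer \cite{HKMS19} evaluated $\vartheta_\R(d)$ and showed that the analysis of this program is tight. For even $d$,
\[
\vartheta_\R(d)=\sqrt\pi\,\frac{\Gamma(1+d/4)}{\Gamma(1/2+d/4)},
\]
so $\vartheta_\R(2)=\pi/2$, $\vartheta_\R(4)=2$, and $\vartheta_\R(d)\sim\sqrt{\pi d}/2$.

These results concern one relaxation, and they leave open whether another efficient algorithm does better. The best hardness factor we are aware of over $\R$ is $\pi/2-\eps$. It follows from the work of Bri\"et, Regev and Saket \cite{BRS17} on the $2\to1$ norm, because the square of that norm is a matrix cube problem of rank two. To our knowledge the question was open for every $d\ge3$. We show that no algorithm does better.

\begin{theorem}[Main Hardness Result]\label{thm:main}
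Let $\F\in\{\R,\C\}$, $d\ge2$ and $\eps>0$. It is NP-hard to approximate $\cube(B)$ within a factor $\vartheta_\F(d)-\eps$ on instances over $\F$ in which $B_1,\dots,B_m$ have rank at most $d$.
\end{theorem}

Our second result lets the rank grow with the input.

\begin{theorem}[Unbounded Rank]\label{thm:unbounded}
It is NP-hard to approximate $\cube(B)$ within any constant factor. For every $\eps>0$, no polynomial time algorithm achieves the factor $2^{(\log M)^{1-\eps}}$ on inputs of size $M$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

\paragraph{Distinguishing Quantum Measurements}
A measurement on $\C^n$ is a finite family $\mathcal M=(M_z)$ of PSD matrices that sum to $I$. On a density matrix $\rho$ it returns $z$ with probability $\tr(M_z\rho)$. For two measurements with the same outcomes, let
\[
\dist(\mathcal M,\mathcal M'):=\max_\rho\frac12\sum_z|\tr(M_z\rho)-\tr(M'_z\rho)|\in[0,1].
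\]
This is the best advantage in telling them apart from one use with no ancilla. If an entangled ancilla is allowed, the advantage is given by a semidefinite program \cite{Wat09}. Without one, Kochanowski, Fawzi and Rouz\'e \cite{KFR25} proved NP-hardness for pairs of entanglement-breaking channels. A related quantity is the \emph{trace norm contraction coefficient} of a channel, the largest trace distance between two of its outputs. Delsol, Fawzi, Kochanowski and Ramachandran \cite{DFKR25} proved that it is NP-hard to approximate within some constant factor. We obtain the following gaps.

\begin{theorem}\label{thm:quantum}
For every $\eps>0$, it is NP-hard to distinguish $\dist(\mathcal M,\mathcal M')\ge1-\eps$ from $\dist(\mathcal M,\mathcal M')\le\eps$. Both conclusions of Theorem~\ref{thm:unbounded} also hold for the trace norm contraction coefficient, even when the channel is a measurement.
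\end{theorem}

\subsection{Technical Contributions}

We start from the hardness proof of Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24} for permanents of PSD matrices, which builds on \cite{GRSW16,BRS17,BGGLT19}. Their proof has two steps.
\begin{enumerate}
\item Produce a subspace of block vectors $(y_w)$. In the satisfiable case it contains a vector whose blocks are standard basis vectors. In the unsatisfiable case, few blocks of moderate norm have a large coordinate.
\item Replace each block $y$ by the random sum $\sum_ay(a)\xi_a$, with independent signs $\xi_a$, and average a test function $f$. A basis vector scores $\E f(\xi)$. A block with no large coordinate scores about what a Gaussian does.
\end{enumerate}
Their observation is that this works for a wide class of test functions, including the logarithm, and that the resulting gap is the loss of Gaussian rounding.

The constant in \eqref{eq:theta} is also a loss of Gaussian rounding. This suggests taking each $\xi_a$ to be a random signed coordinate vector in $\F^d$, and $f(z)=|z^*\diag(\alpha)z|$ up to scaling. However, the reduction in \cite{ENO24} assumes that $f(t)/t^2\to0$ as $t\to\infty$. It needs this assumption because the first step says nothing about blocks of large norm. Such blocks are few, so a subquadratic $f$ can ignore them. Our $f$ is exactly quadratic, and a vector can put all of its norm, and earn all of its value, on the exceptional blocks.

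Our main technical theorem covers this case.

\begin{definition}\label{def:test}
A \emph{quadratic test} on $\F^d$ is a pair $(f,\xi)$ of the following kind.
\begin{enumerate}
\item $f:\F^d\to\R_{\ge0}$ is continuous, and $f(cz)=|c|^2f(z)$ for all $c\in\F$.
\item $\xi$ is a random vector in $\F^d$ with finitely many values, all values and probabilities being rational. Its law is invariant under multiplication by $-1$ if $\F=\R$, and by $\mathrm i$ if $\F=\C$.
\end{enumerate}
We write $g_\xi$ for the centered Gaussian vector over $\F$ with covariance $\E\xi\xi^*$.
\end{definition}

\begin{theorem}[Main Technical Hardness Theorem]\label{thm:technical}
Fix a quadratic test $(f,\xi)$ on $\F^d$ and $\eps>0$. There is a polynomial time reduction that maps a 3-CNF formula to matrices $A_1,\dots,A_m\in\F^{d\times n}$, a probability vector $(p_i)$ and a matrix $Q\succ0$ such that
\[
\mathrm{val}:=\max_{x\ne0}\frac{\sum_ip_if(A_ix)}{x^*Qx}
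\]
satisfies:
\begin{enumerate}
\item Completeness: if the formula is satisfiable, then $\mathrm{val}\ge\E f(\xi)-\eps$.
\item Soundness: otherwise, $\mathrm{val}\le\E f(g_\xi)+\eps$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm:technical}}

We strengthen the first step above. In our unsatisfiable instances, the average of $\|y_w\|_\infty^2$ is a tiny fraction of the squared norm of $y$, however that norm is distributed among the blocks (Theorem~\ref{thm:blocks}).

We begin with a constraint graph that is an expander. A block is indexed by an $R$-tuple of edges in which each edge has been replaced, with a small constant probability $\beta$, by one of its endpoints. This is smooth parallel repetition, as in \cite{Kho02,KS13}. As in \cite{GRSW16}, the subspace consists of the signed measures on labels whose marginals are consistent.

Large coordinates define a labeling with nonnegative weights, and these weights may be concentrated on very few blocks. A bound on the value of the repeated game does not control such a labeling. We instead prove an inequality between two quadratic forms on the cone of nonnegative functions. In one coordinate there are two competing effects. Unsatisfiability and expansion make every weighted labeling lose a fraction of order $\beta$. Taking marginals can increase Euclidean norms, but this costs only order $\beta^2$. For small $\beta$ the loss wins. Inequalities on the nonnegative cone tensorize, so the loss becomes exponential in $R$. This last idea, and the use of expansion to handle weights, come from the analytic approach to parallel repetition of Dinur and Steurer \cite{DS14}.

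The only hardness result we assume is the PCP theorem.

\subsection{Future Directions}

We do not determine the approximability when the rank is unrestricted. The matrix cube theorem gives $O(\sqrt n)$ there, far above the factor in Theorem~\ref{thm:unbounded}. Is some factor $n^c$ NP-hard? It would also be valuable to treat test functions that grow faster than quadratically, such as $|z|^4$, which leads to the $2\to4$ norm. Such functions reward vectors that are concentrated on few blocks, and our argument does not exclude these vectors.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and states the form of the PCP theorem that we use. Section~\ref{sec:hardness} contains the proofs of Theorems~\ref{thm:technical} and~\ref{thm:main}, apart from a central limit estimate that is proved in Appendix~\ref{app:gadget}. Section~\ref{sec:unbounded} contains the proofs of Theorems~\ref{thm:unbounded} and~\ref{thm:quantum}. Appendix~\ref{app:alg} recalls the matching algorithm.

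\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and Gaussians}

For $y\in\F^k$ we write $\|y\|_2^2=\sum_a|y(a)|^2$ and $\|y\|_\infty=\max_a|y(a)|$. A standard Gaussian over $\F$ has $\E|g|^2=1$, and complex Gaussians are circularly symmetric. All inputs are rational, where a complex number is rational if its real and imaginary parts are. To approximate a quantity $\nu\ge0$ within a factor $K$ is to output a number in $[\nu,K\nu]$.

\subsection{Matrix Cubes}

\begin{fact}\label{fact:cube}
\begin{enumerate}
\item $\cube(B)$ does not change if every $B_i$, including $B_0$, is replaced by $C^*B_iC$ for an invertible $C$.
\item If the matrices are real, then $\cube(B)$ is the same over $\R$ and over $\C$.
\end{enumerate}
\end{fact}
\begin{proof}
The first item is the substitution $x\mapsto Cx$. For the second, $\cube(B)$ is the maximum over $t\in\{\pm1\}^m$ of the top eigenvalue of $B_0^{-1/2}(\sum_it_iB_i)B_0^{-1/2}$.
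\end{proof}

\subsection{Constraint Graphs}

A constraint graph over an alphabet $\Sigma$ has a set $V$ of vertices and a multiset $U$ of directed edges. An edge $u$ has endpoints $u_1,u_2\in V$ and a set $\Sigma_u\subseteq\Sigma^2$ of accepted pairs. An assignment $\phi:V\to\Sigma$ satisfies $u$ if $(\phi(u_1),\phi(u_2))\in\Sigma_u$. Expectations over $u\in U$ and $v\in V$ are uniform. The next statement is the PCP theorem combined with Dinur's preprocessing lemma, which makes the graph a regular expander.

\begin{theorem}[\cite{Din07}]\label{thm:pcp}
There are a finite alphabet $\Sigma$, constants $\eta,\sigma_0\in(0,1)$, and a polynomial time reduction from 3-CNF formulas to constraint graphs over $\Sigma$ with these properties.
\begin{enumerate}
\item For a uniform edge $u$, each of $u_1,u_2$ is uniform in $V$. Every $\Gamma:V\to\R$ of mean zero satisfies $\E_u\Gamma(u_1)\Gamma(u_2)\le\sigma_0\E_v\Gamma(v)^2$.
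\item If the formula is satisfiable, some assignment satisfies all edges.
\item Otherwise, every assignment violates at least an $\eta$ fraction of the edges.
\end{enumerate}
\end{theorem}

\section{Hardness of Approximation}\label{sec:hardness}

The reduction has two components. The first replaces the block sparsity theorem of \cite{BRS17} that is used in \cite{ENO24}.

\begin{theorem}\label{thm:blocks}
There is a reduction that takes a 3-CNF formula of size $N$ and a rational $\delta\in(0,1/2)$ and runs in time $N^{O(\log(1/\delta))}$. It outputs a probability distribution on a set of indices $w$, real matrices $L_w\in\R^{k\times n}$ with $k=\delta^{-O(1)}$, and a real matrix $Q\succ0$ with $\E_wL_w^*L_w\preceq Q$, such that:
\begin{enumerate}
\item Completeness: if the formula is satisfiable, there is $x\in\R^n$ with $x^*Qx=1+\delta$ for which every $L_wx$ is a standard basis vector.
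\item Soundness: otherwise, $\E_w\|L_wx\|_\infty^2\le\delta\cdot x^*Qx$ for all $x\in\C^n$.
\end{enumerate}
\end{theorem}

We use it only with $\delta$ equal to the reciprocal of an integer. Its proof is in Section~\ref{sec:blocks}. The second component is the analysis of the gadget, proved in Appendix~\ref{app:gadget}.

\begin{lemma}\label{lem:gadget}
For every quadratic test $(f,\xi)$ and $\eps>0$ there is a constant $K$ with the following property. For all $k$ and all $y\in\F^k$, if $\xi_1,\dots,\xi_k$ are independent copies of $\xi$, then
\[
\E f\Big(\sum_ay(a)\xi_a\Big)\le\big(\E f(g_\xi)+\eps\big)\|y\|_2^2+K\|y\|_\infty^2.
\]
\end{lemma}

These two statements imply our main results at fixed rank.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $K$ be the constant of Lemma~\ref{lem:gadget} for $\eps/2$. Apply Theorem~\ref{thm:blocks} with a constant $\delta$ such that $K\delta\le\eps/2$ and $\delta\,\E f(\xi)\le\eps$. Let $i$ range over the tuples $(w,\xi_1,\dots,\xi_k)$, let $p_i$ be the product probability of the tuple, and set
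\[
A_ix:=\sum_{a=1}^k(L_wx)(a)\,\xi_a .
\]
Since $k$ is a constant, this takes polynomial time.

Suppose the formula is satisfiable, and take the vector $x$ of Theorem~\ref{thm:blocks}. For each $w$, the vector $A_ix$ is one of the $\xi_a$, with $a$ depending only on $w$. So $\mathrm{val}\ge\E f(\xi)/(1+\delta)\ge\E f(\xi)-\eps$.

Otherwise, apply Lemma~\ref{lem:gadget} to $L_wx$ and average over $w$. For every $x$ this gives
\[
\sum_ip_if(A_ix)\le\big(\E f(g_\xi)+\eps/2\big)\E_w\|L_wx\|_2^2+K\E_w\|L_wx\|_\infty^2\le\big(\E f(g_\xi)+\eps\big)\,x^*Qx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps'>0$. By continuity, there is a rational $\alpha\in\R^d$ with $\|\alpha\|_1=1$ that comes within $\eps'$ of the minimum in \eqref{eq:theta}. Define
\[
f(z):=d\,|z^*\diag(\alpha)z|,\qquad \xi:=\omega e_j .
\]
Here $j$ is uniform in $[d]$, and $\omega$ is independent of $j$ and uniform in $\{\pm1\}$ if $\F=\R$, or in $\{\pm1,\pm\mathrm i\}$ if $\F=\C$. Then $\E f(\xi)=\|\alpha\|_1=1$. Since $\E\xi\xi^*=I/d$,
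\[
\E f(g_\xi)=\E\Big|\sum_j\alpha_j|g_j|^2\Big|\le\frac1{\vartheta_\F(d)}+\eps'.
\]
Apply Theorem~\ref{thm:technical} with error $\eps'$, and output $B_0=Q$ and $B_i=p_i\,d\,A_i^*\diag(\alpha)A_i$. For $i\ge1$ the matrix $B_i$ has rank at most $d$, and $\cube(B)=\mathrm{val}$. It is thus NP-hard to distinguish $\cube(B)\ge1-\eps'$ from $\cube(B)\le1/\vartheta_\F(d)+2\eps'$. The ratio of these bounds tends to $\vartheta_\F(d)$ as $\eps'\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

Take the constraint graph of Theorem~\ref{thm:pcp}. Define the constants
\begin{equation}\label{eq:constants}
\sigma:=\sqrt{\frac{1+\sigma_0}2},\qquad \lambda:=1-\frac{\eta^2(1-\sigma)}{64},\qquad \theta:=1-\beta(1-\lambda),
\end{equation}
where $\beta$ is a fixed rational with $0<\beta\le(1-\lambda)/(2|\Sigma|)$. Note that $\theta<1$. Let $R=O(\log(1/\delta))$ be an integer with $\theta^R\le\delta^2$.

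A \emph{view} is an element of $\Omega:=U\sqcup V$. The labels of an edge $u$ are the pairs $a=(a_1,a_2)\in\Sigma_u$, and the label set of a vertex $v$ is $\Sigma_v:=\Sigma$. We extend the notation for endpoints by setting $u_0:=u$ and $a_0:=a$. Then for $s\in\{0,1,2\}$, the map $a\mapsto a_s$ sends labels of $u$ to labels of the view $u_s$.

Let $s$ take the values $0,1,2$ with probabilities $1-\beta,\beta/2,\beta/2$, independently of a uniform edge $u$. Let $\mu$ be the law of $u_s$. It gives mass $1-\beta$ uniformly to $U$, and mass $\beta$ uniformly to $V$.

We apply this notation to $R$-tuples coordinate by coordinate, with independent coordinates. Thus $w\in\Omega^R$ has a product label set $\Sigma_w$. For $u\in U^R$ and $s\in\{0,1,2\}^R$ random as above, $u_s$ has law $\mu^R$.

Let $W$ be the space of families $y=(y_w)_{w\in\Omega^R}$, with $y_w\in\R^{\Sigma_w}$, such that
\begin{equation}\label{eq:marginal}
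y_{u_s}(b)=\sum_{a\in\Sigma_u:\ a_s=b}y_u(a)\qquad\text{for all }u\in U^R,\ s\in\{0,1,2\}^R,\ b\in\Sigma_{u_s}.
\end{equation}
Compute a rational basis of $W$, and let $x\in\R^n$ denote coordinates in this basis. A vector $x\in\C^n$ then corresponds to a complex solution of \eqref{eq:marginal}. Let $L_wx$ be $y_w$, padded with zeros to length $k=|\Sigma|^{2R}$. Give $w$ the distribution $\mu^R$, and define $Q$ by
\[
x^*Qx:=\E_{w\sim\mu^R}\|y_w\|_2^2+\delta\E_{u\in U^R}\|y_u\|_2^2 .
\]
Then $\E_wL_w^*L_w\preceq Q$, and $Q\succ0$ because $\mu$ has full support. All of this can be computed in time $N^{O(R)}$.

We may assume that every $\Sigma_u$ is nonempty and that $W\ne\{0\}$. Otherwise the formula is unsatisfiable, by the completeness argument below, and we output $n=1$, $Q=1$ and $L_w=0$.

\subsubsection{Completeness}

A satisfying assignment gives a label to every edge and every vertex, and hence to every $w\in\Omega^R$. Let $y_w$ be the indicator vector of that label. These labels are consistent under the maps $a\mapsto a_s$, so \eqref{eq:marginal} holds. Every block has norm one, so $x^*Qx=1+\delta$.

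\subsubsection{Soundness}

Assume that the formula is unsatisfiable. For a real function $h$ on the pairs $(w,b)$ with $w\in\Omega$ and $b\in\Sigma_w$, define
\[
(Gh)(u,a):=\E_sh(u_s,a_s),\qquad (Th)(w):=\sum_{b\in\Sigma_w}h(w,b),
\]
where $u\in U$ and $a\in\Sigma_u$. We measure these functions by
\[
\|Gh\|^2:=\E_u\sum_{a\in\Sigma_u}(Gh)(u,a)^2,\qquad \|Th\|^2:=\E_{w\sim\mu}(Th)(w)^2 .
\]
The following inequality, proved in Section~\ref{sec:one}, is the only place where unsatisfiability is used.

\begin{lemma}\label{lem:one}
For every $h\ge0$ we have $\|Gh\|^2\le\theta\|Th\|^2$.
\end{lemma}

It extends to $R$-tuples, where the norms are taken with respect to the product measures.

\begin{claim}\label{claim:tensor}
For every nonnegative function $h$ on the pairs $(w,b)$ with $w\in\Omega^R$ and $b\in\Sigma_w$,
\[
\|G^{\otimes R}h\|^2\le\theta^R\|T^{\otimes R}h\|^2 .
\]
\end{claim}
\begin{proof}
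Put $H_r:=T^{\otimes r}\otimes G^{\otimes(R-r)}$. It suffices to show that $\|H_{r-1}h\|^2\le\theta\|H_rh\|^2$ for $1\le r\le R$. The two operators agree outside coordinate $r$. Apply their common factors to $h$ first. The result is nonnegative, because $G$ and $T$ preserve nonnegativity. Fix all of its arguments other than the $r$-th, and apply Lemma~\ref{lem:one} to the remaining function. Summing over the fixed arguments, with their weights, gives the inequality.
\end{proof}

Now let $y$ be a complex solution of \eqref{eq:marginal}, and put $Y:=\E_{w\sim\mu^R}\|y_w\|_\infty^2$. For each $w$, choose a label $b_w$ with $|y_w(b_w)|=\|y_w\|_\infty$, and define
\[
h(w,b):=\|y_w\|_\infty\cdot\mathbf 1[b=b_w].
\]
Then $\|T^{\otimes R}h\|^2=Y$, and
\begin{align*}
Y&=\E_{u,s}\sum_{b\in\Sigma_{u_s}}h(u_s,b)\,|y_{u_s}(b)|\\
&\le\E_{u,s}\sum_{a\in\Sigma_u}h(u_s,a_s)\,|y_u(a)|\tag{by \eqref{eq:marginal}}\\
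&=\E_u\sum_{a\in\Sigma_u}(G^{\otimes R}h)(u,a)\,|y_u(a)|\\
&\le\|G^{\otimes R}h\|\cdot\Big(\E_u\|y_u\|_2^2\Big)^{1/2}\tag{Cauchy--Schwarz}\\
&\le\Big(\theta^R\,Y\E_u\|y_u\|_2^2\Big)^{1/2}.\tag{Claim~\ref{claim:tensor}}
\end{align*}
Therefore $Y\le\theta^R\E_u\|y_u\|_2^2\le\delta^2\E_u\|y_u\|_2^2\le\delta\cdot x^*Qx$. This proves Theorem~\ref{thm:blocks}.

\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:one}

Let $\Phi$ and $\Gamma$ be the restrictions of $Th$ to $U$ and to $V$. We take their $L^2$ norms under the uniform measures, so that
\[
\|Th\|^2=(1-\beta)\|\Phi\|^2+\beta\|\Gamma\|^2 .
\]
Let $h_U$ be the restriction of $h$ to edges, and put $\bar h(u,a):=\frac12\big(h(u_1,a_1)+h(u_2,a_2)\big)$. Then
\[
Gh=(1-\beta)h_U+\beta\bar h .
\]
Since $h\ge0$, we have $\sum_bh(w,b)^2\le(Th)(w)^2$ for every view $w$. Also, each of the maps $a\mapsto a_1$ and $a\mapsto a_2$ is at most $|\Sigma|$-to-one. Hence
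\begin{equation}\label{eq:diagonal}
\|h_U\|^2\le\|\Phi\|^2,\qquad\|\bar h\|^2\le|\Sigma|\,\|\Gamma\|^2 .
\end{equation}
The gain comes from the cross term.

\begin{claim}\label{claim:cross}
$\langle h_U,\bar h\rangle:=\E_u\sum_ah(u,a)\bar h(u,a)\le\lambda\|\Phi\|\|\Gamma\|$.
\end{claim}
\begin{proof}
Both sides are homogeneous in the edge part and in the vertex part of $h$ separately, so we may assume $\|\Phi\|=\|\Gamma\|=1$. Give each view $w$ an independent random label with probabilities proportional to $h(w,\cdot)$, using an arbitrary distribution if $h(w,\cdot)=0$. In this proof, $s$ is uniform in $\{1,2\}$. Let $c(u,s)\in[0,1]$ be the probability that the label of $u$ agrees with the label of $u_s$. Then
\[
\langle h_U,\bar h\rangle=\E_{u,s}\Phi(u)\Gamma(u_s)c(u,s)=:1-\tau,
\]
and $\tau\in[0,1]$ by Cauchy--Schwarz. We must show that $\tau\ge1-\lambda$.

If the vertex labels violate an edge, then the label of that edge disagrees with at least one endpoint. So Theorem~\ref{thm:pcp} gives
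\begin{equation}\label{eq:game}
\E_{u,s}c(u,s)\le1-\eta/2 .
\end{equation}

Next we use expansion to show that $\Phi$ and $\Gamma$ are nearly constant when $\tau$ is small. Let $\nu_1$ and $\nu_2$ be their standard deviations. Their means are then $\sqrt{1-\nu_1^2}$ and $\sqrt{1-\nu_2^2}$. By Theorem~\ref{thm:pcp}, the function $u\mapsto\frac12(\Gamma(u_1)+\Gamma(u_2))$ has variance at most $\frac{1+\sigma_0}2\nu_2^2=\sigma^2\nu_2^2$. Hence
\[
1-\tau\le\E_{u,s}\Phi(u)\Gamma(u_s)\le\sqrt{(1-\nu_1^2)(1-\nu_2^2)}+\sigma\nu_1\nu_2\le1-\frac{1-\sigma}2(\nu_1^2+\nu_2^2),
\]
where the last step applies AM--GM to both terms. So $\nu_1^2+\nu_2^2\le2\tau/(1-\sigma)$. Moreover, $\|\Phi-1\|^2=2-2\sqrt{1-\nu_1^2}\le2\nu_1^2$, and likewise $\|\Gamma-1\|^2\le2\nu_2^2$. It follows that
\[
\E_{u,s}|\Phi(u)\Gamma(u_s)-1|\le\|\Phi-1\|\|\Gamma\|+\|\Gamma-1\|\le2\sqrt{\nu_1^2+\nu_2^2}\le\sqrt{\frac{8\tau}{1-\sigma}} .
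\]
Together with \eqref{eq:game}, this gives
\[
\frac\eta2\le\tau+\sqrt{\frac{8\tau}{1-\sigma}}\le4\sqrt{\frac\tau{1-\sigma}} .
\]
Thus $\tau\ge\eta^2(1-\sigma)/64=1-\lambda$.
\end{proof}

By \eqref{eq:diagonal}, Claim~\ref{claim:cross} and AM--GM,
\begin{align*}
\|Gh\|^2&\le(1-\beta)^2\|\Phi\|^2+\beta(1-\beta)\lambda\big(\|\Phi\|^2+\|\Gamma\|^2\big)+\beta^2|\Sigma|\,\|\Gamma\|^2\\
&=\theta\cdot(1-\beta)\|\Phi\|^2+\big((1-\beta)\lambda+\beta|\Sigma|\big)\cdot\beta\|\Gamma\|^2 .
\end{align*}
The choice of $\beta$ in \eqref{eq:constants} ensures $(1-\beta)\lambda+\beta|\Sigma|\le1-\frac{1-\lambda}2\le\theta$. So $\|Gh\|^2\le\theta\|Th\|^2$, which proves Lemma~\ref{lem:one}.

\section{Unbounded Rank}\label{sec:unbounded}

The gadget of Section~\ref{sec:hardness} has size exponential in $k$, which is too large when $d$ grows. We replace the central limit theorem by a second moment bound. This loses a constant factor, but it needs only four-wise independence.

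\begin{lemma}\label{lem:growing}
There is a reduction that takes a 3-CNF formula of size $N$ and a power of two $d\ge2$, and runs in time $N^{O(\log d)}$. It outputs a real instance $B$ in which $B_1,\dots,B_m$ have rank at most $d$, together with real matrices $X_i\succeq\pm B_i$ that satisfy $\sum_iX_i\preceq B_0$, such that:
\begin{enumerate}
\item Completeness: if the formula is satisfiable, then $\cube(B)\ge1-\frac1{25d}$.
\item Soundness: otherwise, $\cube(B)\le1.7/\sqrt d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:blocks} with $\delta=1/(25d)$. Let the pairs $(\omega_a,j_a)$, for $a\in[k]$, be four-wise independent and uniform in $\{\pm1\}\times[d]$. Polynomials of degree at most three over a binary field of size at least $\max(k,2d)$ give such a family on a sample space of size $d^{O(1)}$. Let $S=\diag(\chi_1,\dots,\chi_d)$, where half of the $\chi_j$ are $1$ and half are $-1$.

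For $y\in\R^k$ put $Z(y):=\sum_ay(a)\omega_ae_{j_a}$. Then $\E\|Z(y)\|_2^2=\|y\|_2^2$, and
\[
Z(y)^*SZ(y)=\sum_ay(a)^2\chi_{j_a}+2\sum_{a<b}y(a)y(b)\,\omega_a\omega_b\,\mathbf 1[j_a=j_b]\,\chi_{j_a}.
\]
The product of two distinct summands involves at most four indices and has mean zero. Indeed, if both come from the first sum, this is because $\E\chi_{j_a}=0$. In all other cases some $\omega_a$ occurs exactly once. Hence
\[
\E\big(Z(y)^*SZ(y)\big)^2=\sum_ay(a)^4+\frac4d\sum_{a<b}y(a)^2y(b)^2\le\|y\|_\infty^2\|y\|_2^2+\frac2d\|y\|_2^4,
\]
and so
\begin{equation}\label{eq:second}
\E|Z(y)^*SZ(y)|\le\|y\|_\infty\|y\|_2+\sqrt{2/d}\,\|y\|_2^2 .
\end{equation}

Let $i$ range over the pairs consisting of an index $w$ and a point of the sample space, and let $p_i$ be the product probability. Define $A_ix:=Z(L_wx)$, and set
\[
B_0:=Q,\qquad B_i:=p_iA_i^*SA_i,\qquad X_i:=p_iA_i^*A_i .
\]
Then $X_i\succeq\pm B_i$ and $\sum_iX_i=\E_wL_w^*L_w\preceq B_0$.

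If the formula is satisfiable, the vector $x$ of Theorem~\ref{thm:blocks} makes every $A_ix$ a signed coordinate vector. So $\cube(B)\ge1/(1+\delta)\ge1-\delta$. Otherwise, average \eqref{eq:second} over $w$ with $y=L_wx$, and apply Cauchy--Schwarz to the first term. This gives $\cube(B)\le\sqrt\delta+\sqrt{2/d}\le1.7/\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
The two bounds in Lemma~\ref{lem:growing} differ by a factor greater than $\sqrt d/2$. Taking $d$ to be a large constant proves the first statement. For the second, let $c=\lceil2/\eps\rceil$ and $d=2^{\lceil(\log N)^c\rceil}$. The running time, and hence the output size $M$, is at most $2^{O((\log N)^{c+1})}$. Since $(1-\eps)(c+1)\le c-1$, we have $\sqrt d/2\ge2^{(\log M)^{1-\eps}}$ for large $N$. An algorithm with this approximation factor would decide satisfiability in quasi-polynomial time.
\end{proof}

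\subsection{Proof of Theorem~\ref{thm:quantum}}

Take the output of Lemma~\ref{lem:growing}, and let $\delta=1/(25d)$. From an exact $LDL^*$ factorization of $B_0$ and rational approximations to the square roots of its pivots, compute a rational $C$ with $(1-\delta)I\preceq C^*B_0C\preceq I$. Replace each $B_i$ and $X_i$ by its congruence under $C$. Now $\sum_iX_i\preceq I$, and by Fact~\ref{fact:cube} the quantity
\[
\kappa:=\cube(I;B_1,\dots,B_m)
\]
lies between $(1-\delta)\cube(B)$ and $\cube(B)$. So $\kappa\ge(1-\delta)^2$ in the satisfiable case, and $\kappa\le1.7/\sqrt d$ otherwise. By convexity and Fact~\ref{fact:cube}, $\kappa$ is also the maximum of $\sum_i|\tr(B_i\rho)|$ over all density matrices $\rho$ on $\C^n$.

Define two measurements, with outcomes $(i,\pm)$ and $\bot$, by
\[
M_{i,\pm}:=\frac{X_i\pm B_i}2,\qquad M'_{i,\pm}:=\frac{X_i\mp B_i}2,\qquad M_\bot=M'_\bot:=I-\sum_iX_i .
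\]
Since $M_{i,\pm}-M'_{i,\pm}=\pm B_i$, we have $\dist(\mathcal M,\mathcal M')=\kappa$. Taking $d$ to be a large constant proves the first statement.

For the second, append a zero row and a zero column to each $B_i$. Since $\pm B_i\preceq X_i\preceq I$, the matrices $(I\pm B_i)/(2m)$ form a measurement on $\C^{n+1}$. Its contraction coefficient is
\[
\frac1{2m}\max_{\rho,\rho'}\sum_i|\tr(B_i\rho)-\tr(B_i\rho')| .
\]
This is at most $\kappa/m$ by the triangle inequality. It is at least $\kappa/(2m)$, because we may take $\rho'$ to be supported on the new coordinate. The gap is therefore still $\Omega(\sqrt d)$, and we conclude as in the proof of Theorem~\ref{thm:unbounded}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

By homogeneity we may assume $\|y\|_2=1$. Write $Z=\sum_ay(a)\xi_a$. Continuity and homogeneity give a constant $C$ with $f(z)\le C\|z\|_2^2$. Since the $\xi_a$ are independent and centered,
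\[
\E f(Z)\le C\E\|\xi\|_2^2=:C',\qquad\E\|Z\|_2^4\le3\E\|\xi\|_2^4 .
\]

We claim that there is $\zeta>0$, independent of $k$, such that $\E f(Z)\le\E f(g_\xi)+\eps$ whenever $\|y\|_\infty\le\zeta$. Suppose not, and take unit vectors $y^{(t)}$ that violate this bound and have $\|y^{(t)}\|_\infty\to0$. Let $Z^{(t)}$ be the corresponding sums.

Each $Z^{(t)}$ has $\E Z^{(t)}Z^{(t)*}=\E\xi\xi^*$. If $\F=\C$, invariance under multiplication by $\mathrm i$ gives $\E\xi\xi^{\mathsf T}=0$, and hence $\E Z^{(t)}Z^{(t)\mathsf T}=0$. In both cases, $Z^{(t)}$ and $g_\xi$ have the same covariance as real vectors. The summands of $Z^{(t)}$ tend to zero uniformly, so the Lindeberg--Feller theorem shows that $Z^{(t)}\to g_\xi$ in distribution. The fourth moment bound makes the variables $f(Z^{(t)})$ uniformly integrable. Hence $\E f(Z^{(t)})\to\E f(g_\xi)$, a contradiction.

If instead $\|y\|_\infty>\zeta$, then $\E f(Z)\le C'\le(C'/\zeta^2)\|y\|_\infty^2$. Since $f\ge0$, the lemma holds in both cases with $K=C'/\zeta^2$.\qed

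\section{The Matching Algorithm}\label{app:alg}

We recall the argument of \cite{BN02,BNR03}, in dual form, so that the reader can see the same constant on both sides. Define
\[
\SDP(B):=\max\Big\{\sum_i\tr(B_iZ_i)\ :\ -Y\preceq Z_i\preceq Y\text{ for all }i,\ \ \tr(B_0Y)=1\Big\},
\]
where $Y$ and the $Z_i$ range over Hermitian matrices in $\F^{n\times n}$.

\begin{lemma}
If $B_1,\dots,B_m$ have rank at most $d$, then $\cube(B)\le\SDP(B)\le\vartheta_\F(d)\cube(B)$.
\end{lemma}
\begin{proof}
For the lower bound, take an optimal $x$ with $x^*B_0x=1$, and set $Y=xx^*$ and $Z_i=\pm Y$ according to the sign of $x^*B_ix$.

For the upper bound, take an optimal solution of the program. Then $Y\succeq0$, and $Z_i=Y^{1/2}C_iY^{1/2}$ for some Hermitian $C_i$ of operator norm at most one. Let $\alpha^{(i)}\in\R^d$ list the nonzero eigenvalues of $Y^{1/2}B_iY^{1/2}$, padded with zeros. Then $\tr(B_iZ_i)\le\|\alpha^{(i)}\|_1$. Let $x=Y^{1/2}g$, with $g$ a standard Gaussian vector over $\F$, so that $\E x^*B_0x=1$. By unitary invariance and \eqref{eq:theta},
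\[
\cube(B)\ge\sum_i\E|x^*B_ix|=\sum_i\E\Big|\sum_j\alpha^{(i)}_j|g_j|^2\Big|\ge\frac{\sum_i\|\alpha^{(i)}\|_1}{\vartheta_\F(d)}\ge\frac{\SDP(B)}{\vartheta_\F(d)}.\qedhere
\]
\end{proof}

\end{document}
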